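\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Logarithmic singularities without diffusion enhancement:
Bounded large-data solutions in a two-dimensional
chemotaxis-Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
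In a smoothly bounded domain $\Omega\subset\R^2$ we study the system
\begin{align*}
n_t+u\cdot\nabla n&=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\nabla c\big),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
\end{align*}
under no-flux and no-slip boundary conditions. The matrix-valued sensitivity
satisfies $|S(x,n,c)|\le S_0(c)c^{-\gamma}$ with non-decreasing $S_0$ and
$\gamma\in[0,1]$, and $D$ is positive on $(0,\infty)$ with
$\liminf_{n\to\infty}D(n)>0$. We construct a global bounded weak solution for
all suitably regular initial data, regardless of their size. It is classical if
$D(0)>0$. The result covers linear diffusion combined with rotational flux and
with the logarithmic sensitivity $\chi_0/c$ for every $\chi_0\in\R$. It extends
a theorem of Black, which requires $\gamma\le\frac56$ and a data-dependent lower
bound for $\liminf_{n\to\infty}D(n)$.
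\end{abstract}

\section{Introduction}
Oxygen-seeking bacteria in a drop of water are carried by the surrounding
liquid and, being heavier than water, also set it in motion. A general form of
the model which Tuval et al.\ \cite{Tuval} proposed for this interaction is
\begin{equation}\label{problem}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\nabla c\big),
 &&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-nc,&&x\in\Omega,\ t>0,\\
&u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,
 &&x\in\Omega,\ t>0,\\
&\big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0,
 &&x\in\partial\Omega,\ t>0,\\
&(n,c,u)(\cdot,0)=(n_0,c_0,u_0),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the
velocity $u$ and the pressure $P$. Matrix-valued $S$ describe rotational
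components of the chemotactic motion \cite{XO}, and the Weber--Fechner law
leads to the logarithmic sensitivity $S=\frac{\chi_0}{c}I$ of Keller and Segel
\cite{KS}. For $D\equiv1$ and $S\equiv I$, an energy inequality yields global
classical solutions in planar domains \cite{W12}. This inequality is lost under
either of the two modifications. We refer to \cite{LW} for a survey.

\textbf{Linear diffusion with rotation or singularity.}
For $D\equiv1$ and bounded matrix-valued $S$, the planar fluid-free problem has
global classical solutions if $c_0$ is small \cite{LSWX}. For large data there
are generalized solutions \cite{W15,W18}, and these become smooth after a
waiting time \cite{Hei}. For logarithmic sensitivity, large data have likewise
been treated in a generalized framework \cite{W16}, and for singularities
$c^{-\gamma}$ with $\gamma<1$, small-data classical solutions were found in
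\cite{Liu}. When the signal equation is elliptic, large-data regularity with
tensor-valued $S$ was proved by Ahn, Kang and Lee \cite{AKL}; see also
\cite{AH} for a fluid-coupled model with signal production. Recently, Shi, Wang
and Yang obtained large-data classical solutions in higher dimensions, with
Stokes coupling in $\R^3$ \cite{SWY1} and without fluid in bounded domains
\cite{SWY2}. These two works concern $S\equiv I$ and use its entropy structure.

\textbf{Enhanced diffusion.}
For $D(n)=n^{m-1}$ in $N$ dimensions, bounded solutions exist when $\gamma<1$
and $m>\frac{3N-2}{2N}$ \cite{W22a,Wang}. For logarithmic sensitivity and no
fluid, locally bounded solutions were constructed for $m>1+\frac N4$
\cite{Lan}. In a three-dimensional Stokes setting with $\gamma=\frac12$,
Winkler \cite{W22b} found that
\begin{equation}\label{old}
\liminf_{n\to\infty}D(n)>L\qquad\text{and}\qquad
\liminf_{n\searrow0}\frac{D(n)}{n}>0
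\end{equation}
is sufficient if $L$ is large in terms of $c_0$. The work closest to ours is
that of Black \cite[Theorem~1.1]{Black}. It provides bounded solutions of
\eqref{problem} in two dimensions for $\gamma\le\frac56$ under \eqref{old} with
some $L=L(M)$, provided that $\|c_0\|_{L^\infty(\Omega)}\le M$ and, if
$\gamma>\frac12$, also $\|n_0\|_{L^1(\Omega)}\le M$. Our purpose is to show
that in two dimensions no enhancement of diffusion is needed, and that this
remains true up to and including $\gamma=1$.

\textbf{Main results.}
Let $A_q$ be the Stokes operator in the solenoidal space $L^q_\sigma(\Omega)$
under Dirichlet conditions. As in \cite{Black}, the initial data are to satisfy
\begin{equation}\label{IR}
\begin{cases}
n_0\in W^{1,\infty}(\Omega),\quad n_0\ge0,\quad n_0\not\equiv0,\\
c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\bom,\\
u_0\in D(A_q^\alpha)\text{ for some }\alpha\in(\frac12,1)
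\text{ and all }q\in(1,\infty).
\end{cases}
\end{equation}

\begin{theorem}\label{theo}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary,
$\Phi\in W^{2,\infty}(\Omega)$ and $\gamma\in[0,1]$. Let
$S\in C^2(\bom\times[0,\infty)\times(0,\infty);\R^{2\times2})$ satisfy
\begin{equation}\label{S}
|S(x,n,c)|\le\frac{S_0(c)}{c^\gamma}
\quad\text{on }\bom\times[0,\infty)\times(0,\infty)
\end{equation}
with a non-decreasing $S_0:(0,\infty)\to(0,\infty)$. Let $D$ be locally
H\"older continuous on $[0,\infty)$, positive and of class $C^2$ on
$(0,\infty)$, and such that
\begin{equation}\label{D}
\liminf_{n\to\infty}D(n)>0.
\end{equation}
Then for all $(n_0,c_0,u_0)$ as in \eqref{IR}, problem \eqref{problem} has a
global weak solution in the sense of Definition~\ref{def} with
\begin{equation}\label{bounded}
\esssup_{t>0}\Big(\|n(\cdot,t)\|_{L^\infty(\Omega)}
+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}
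+\|\nabla\ln c(\cdot,t)\|_{L^\infty(\Omega)}
+\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}\Big)<\infty.
\end{equation}
If $D(0)>0$, then $n$, $c$ and the components of $u$ belong to
$C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$, and together
with some $P\in C^{1,0}(\bom\times(0,\infty))$ they solve \eqref{problem}
classically.
\end{theorem}

Compared with \cite{Black}, the range of $\gamma$ is $[0,1]$ instead of
$[0,\frac56]$, the threshold $L(M)$ is replaced by $0$, and the second
condition in \eqref{old} is dropped. In particular, $D(n)=n^{m-1}$ is
admissible for every $m\ge1$. To the best of our knowledge, the case $m=1$ is
new even without fluid, both for bounded matrix-valued $S$ and for attractive
logarithmic sensitivity.

\begin{corollary}\label{cor}
For $D\equiv1$ and $\Omega,\Phi,S$ as in Theorem~\ref{theo}, all data
satisfying \eqref{IR} give rise to a global classical solution of
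\eqref{problem} fulfilling \eqref{bounded}. In particular, for every
$\chi_0\in\R$ and all $n_0,c_0$ as in \eqref{IR}, the Neumann problem for
\[
n_t=\Delta n-\chi_0\nabla\cdot\Big(\frac nc\nabla c\Big),\qquad
c_t=\Delta c-nc
\]
has a global bounded classical solution.
\end{corollary}

We do not address $\gamma>1$ or diffusivities violating \eqref{D}. In a
repulsive parabolic-elliptic variant with $\gamma=1$ and prescribed boundary
values for $c$, any algebraic decay of $D$ permits blow-up \cite{WW}.

\textbf{A critical drift and the loss of concentrated mass.}
We do not look for a functional coupling $n$ and $c$, but treat the two
equations separately. Using only that $n$ is bounded in $L^1(\Omega)$ and $u$
in $L^2(\Omega)$, we prove a scale-invariant Harnack-type inequality for $c$
(Section~\ref{sec3}). Comparison with the heat flow (Section~\ref{sec4}) then
shows that the drift $b=S\nabla c$ satisfies
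\begin{equation}\label{key}
\int_t^{t+\tau}\!\!\io\Big(|b|^2-\frac K\tau\Big)_+\le K\tau
\qquad\text{for all }t\ge0\text{ and }\tau\in(0,\tfrac12].
\end{equation}
This bound is critical under parabolic scaling, and $K$ is not small.
Nevertheless, such a drift cannot lift mass from one density level to a much
higher one without leaving a fixed fraction behind (Section~\ref{sec5}).
Iterating this bounds $n$ in $L^p(\Omega)$ for some $p>1$, after which the
problem is subcritical (Sections~\ref{sec6} and \ref{sec7}).

Several ingredients are borrowed. Logarithmic test functions for $n$ and $c$
were used for these systems in \cite{W15,W16}. The fluid energy is controlled
through Trudinger's inequality as in \cite{W20,Hei,Black}. Section~\ref{sec3}
builds on Moser's approach to the Harnack inequality \cite{Moser}, with
exponential weights as in \cite{Davies}, and its use of an extremal scale is
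inspired by the backward Harnack inequalities in \cite{FSY}. The iteration in
Section~\ref{sec5} is modelled on De Giorgi's decay of oscillation, with the
mass above a level in place of the oscillation.

\section{Regularized problems and first estimates}\label{sec2}
The hypotheses of Theorem~\ref{theo} are in force from now on, and
$\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We set
\[
m_0:=\io n_0,\qquad M:=\|c_0\|_\infty,\qquad
\chi:=(M+1)^{1-\gamma}S_0(M+1).
\]
By \eqref{D} we can fix $d>0$ and $s_0\ge\max\{1,\|n_0\|_\infty\}$ such that
$D\ge d$ on $[s_0,\infty)$.

We use the regularization from \cite[Section~2]{Black}. For $\eps\in(0,1)$
choose $D_\eps\in C^2([0,\infty))$ with $D+\eps\le D_\eps\le D+2\eps$. Choose
$\zeta_\eps\in C_0^\infty(\Omega)$ and $\xi_\eps\in C_0^\infty([0,\infty))$
with values in $[0,1]$ which increase to $1$, locally uniformly, as
$\eps\searrow0$. With
$S_\eps(x,n,c):=\zeta_\eps(x)\xi_\eps(n)S(x,n,c+\eps)$, consider
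\begin{equation}\label{approx}
\text{problem \eqref{problem} with }(D,S)\text{ replaced by }(D_\eps,S_\eps).
\end{equation}

\begin{lemma}\label{lem:ex}
For each $\eps\in(0,1)$, problem \eqref{approx} has a global classical solution
$(n_\eps,c_\eps,u_\eps,P_\eps)$, with $n_\eps,c_\eps,u_\eps$ continuous on
$\bom\times[0,\infty)$ and of class $C^{2,1}$ on $\bom\times(0,\infty)$. We
have $n_\eps\ge0$, $\io n_\eps=m_0$ and $0<c_\eps\le M$, and
$t\mapsto\|c_\eps(\cdot,t)\|_\infty$ is non-increasing. Moreover,
$c_\eps\in L^\infty_{loc}([0,\infty);W^{1,\infty}(\Omega))$ and
$u_\eps\in C^0([0,\infty);D(A_q^\alpha))$ for all $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
Except for the last sentence, this is the standard construction recorded in
\cite[Lemmas~2.1 and 2.2]{Black}, together with the maximum principle. It does
not involve $\gamma$ or \eqref{old}: the tensor $S_\eps$ is regular at $c=0$
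and vanishes for large $n$, so that comparison bounds $n_\eps$ by a constant
depending on $\eps$. On finite time intervals the second and third equations
are linear equations with bounded coefficients $n_\eps$ and $u_\eps$. The last
sentence therefore follows from \eqref{IR} and the variation-of-constants
formula.
\end{proof}

Until the end of Section~\ref{sec6} we omit the index $\eps$ on solutions.
\emph{Unless indicated otherwise, constants depend only on $\Omega$, $\Phi$,
$d$, $s_0$, $\chi$ and the initial data, and never on $\eps$ or on time.} The
functions $w:=-\ln c$ and $b:=S_\eps(x,n,c)\nabla c$ satisfy
\begin{equation}\label{w}
w_t+u\cdot\nabla w=\Delta w-|\nabla w|^2+n,\qquad
\partial_\nu w|_{\partial\Omega}=0,\qquad|b|\le\chi|\nabla w|.
\end{equation}
Apart from mass conservation, the first equation enters our bounds only through
the next lemma. This is why the behaviour of $D$ near zero plays no role.

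\begin{lemma}\label{lem:test}
Let $k\ge s_0$ and $N:=(n-k)_+$. If $\Psi\in C^2([0,\infty))$ is convex with
$\Psi(0)=\Psi'(0)=0$, then
\[
\ddt\io\Psi(N)+\frac d2\io\Psi''(N)|\nabla N|^2
\le\frac1{2d}\int_{\{n>k\}}\Psi''(N)n^2|b|^2\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Test the first equation with the Lipschitz function $\Psi'(N)$. The transport
term vanishes, and $D_\eps(n)\ge d$ on $\{n>k\}$. Young's inequality gives the
claim.
\end{proof}

We need Trudinger's inequality uniformly over all positions and scales. For
$x\in\bom$ and $R>0$ write $\Omega_R:=\Omega\cap B_R(x)$. Since $\Omega$ is
smooth and bounded,
\begin{equation}\label{vol}
C^{-1}\min\{R,1\}^2\le|\Omega_R|\le C\min\{R,1\}^2.
\end{equation}

\begin{lemma}\label{lem:trud}
There are $\lambda\ge1$ and $C>0$, depending only on $\Omega$, such that for
all $x\in\bom$, $R>0$ and $f\in W^{1,2}(\Omega)$, with
$f_R:=\fint_{\Omega_R}f$,
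\[
\fint_{\Omega_R}|f-f_R|\le\ln\fint_{\Omega_R}e^{|f-f_R|}
\le C+C\int_{\Omega_{\lambda R}}|\nabla f|^2.
\]
In particular, $\ln\fint_\Omega e^f\le\fint_\Omega f+C+C\io|\nabla f|^2$.
\end{lemma}

\begin{proof}
The first inequality is Jensen's. On a bounded Lipschitz domain
$U\subset\R^2$, the inequalities of Trudinger \cite{Tru}, Poincar\'e and Young
show that for each $f$ there is $a\in\R$ with
\begin{equation}\label{trU}
\ln\fint_Ue^{|f-a|}\le C_U+C_U\int_U|\nabla f|^2.
\end{equation}
The constant $C_U$ is invariant under dilations, and under a bi-Lipschitz map
it changes only in terms of the Lipschitz constants.

Let $R_0=R_0(\Omega)$ be small. If $R\le R_0$ and $B_R(x)\subset\Omega$, take
$U=B_R(x)$. If $R\le R_0$ and $B_R(x)$ contains a boundary point, flatten the
boundary near this point and take for $U$ the preimage of a half-disc whose
radius is a suitable fixed multiple of $R$. If $R>R_0$, take $U=\Omega$. In
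each case $\Omega_R\subset U\subset\Omega_{\lambda R}$, with $\lambda$ and
$C_U$ controlled by $\Omega$. By \eqref{vol} we may replace $U$ by $\Omega_R$
on the left of \eqref{trU}. We may then replace $a$ by $f_R$, because
$|f_R-a|\le\ln\fint_{\Omega_R}e^{|f-a|}$.
\end{proof}

\begin{lemma}\label{lem:u}
There is $C>0$ such that
\[
\io|u(\cdot,t)|^2+\int_t^{t+1}\!\!\io|\nabla u|^2\le C
\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Let $E:=\fint_\Omega w+\ln\fint_\Omega e^{-w}$. By Jensen's inequality and
Lemma~\ref{lem:trud}, we have $0\le E\le C+C\io|\nabla w|^2$. As $\io c$ is
non-increasing, \eqref{w} gives
\[
E'+\fint_\Omega|\nabla w|^2\le\frac{m_0}{|\Omega|}.
\]
Hence $E'+E/C\le C$, so $E$ is bounded, and an integration shows
$\int_t^{t+1}\io|\nabla w|^2\le C$. Put $\tilde n:=\max\{n,s_0\}$ and apply
Lemma~\ref{lem:test} with $k=s_0$ and
$\Psi(s)=\frac s{s_0}-\ln(1+\frac s{s_0})$. Since $0\le\io\Psi(N)\le m_0$, this
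yields
\begin{equation}\label{logn}
\int_t^{t+1}\!\!\io|\nabla\ln\tilde n|^2\le C\qquad\text{for all }t\ge0.
\end{equation}
The number $\tilde m:=\io\tilde n$ lies in $[|\Omega|,m_0+s_0|\Omega|]$. For
$a>0$, Jensen's inequality for the measure $\tilde n\,dx/\tilde m$,
Lemma~\ref{lem:trud} and Poincar\'e's inequality give
\[
\frac a{\tilde m}\io\tilde n|u|\le\ln\fint_\Omega e^{\ln\tilde n+a|u|}
\le C+C\io|\nabla\ln\tilde n|^2+Ca^2\io|\nabla u|^2,
\]
with $C$ independent of $a$. We insert this into
$\frac12\ddt\io|u|^2+\io|\nabla u|^2\le\|\nabla\Phi\|_\infty\io n|u|$ and fix
$a$ small enough to obtain
\[
\ddt\io|u|^2+\io|\nabla u|^2\le C+C\io|\nabla\ln\tilde n|^2.
\]
By Poincar\'e's inequality, \eqref{logn} and ODE comparison, $\io|u|^2$ is
bounded. An integration over $(t,t+1)$ completes the proof.
\end{proof}

Finally, we recall the Gaussian estimates for the kernel $G$ of the Neumann
heat semigroup (see \cite{Mora} or \cite[Lemma~2.2]{SWY2}). We have $G\ge0$,
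$\io G(x,y,t)\,dy=1$ and
\begin{equation}\label{G}
G(x,y,t)+\sqrt t\,|\nabla_xG(x,y,t)|\le\frac Cte^{-\frac{|x-y|^2}{Ct}}
\qquad\text{for }x,y\in\bom,\ t\in(0,1].
\end{equation}
For $t\in(0,1]$ and $1\le p\le q\le\infty$ it follows that
\begin{equation}\label{sg}
\|e^{t\Delta}f\|_q+\sqrt t\,\|\nabla e^{t\Delta}f\|_q
\le Ct^{\frac1q-\frac1p}\|f\|_p,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le C\|f\|_{W^{1,\infty}(\Omega)},
\end{equation}
where the last estimate uses $\io\nabla_xG(x,y,t)\,dy=0$.

\section{A Harnack-type inequality for the signal}\label{sec3}
For $x\in\bom$ and $r\in(0,1]$ we introduce the weights
\[
\rho_r(y):=e^{-|y-x|/r},\qquad\sigma_r(y):=\Big(1+\frac{|y-x|}r\Big)^{-6}.
\]
All constants in this section are independent of $x$ and $r$. We have
$|\nabla\rho_r|\le\rho_r/r$ and $|\nabla\sigma_r|\le6\sigma_r/r$, and
\eqref{vol} implies
\begin{equation}\label{sigma}
\frac{r^2}C\le\io\sigma_r\le\io\Big(1+\frac{|y-x|}r\Big)\sigma_r\le Cr^2.
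\end{equation}
We shall compare a geometric and a quadratic mean of $c$ at scale $r$. To this
end, let
\[
W_r(t):=\frac{\io\sigma_rw(\cdot,t)}{\io\sigma_r},\qquad
Z_r(t):=\frac1r\|\rho_rc(\cdot,t)\|_2,\qquad
Q_r(t):=\io\sigma_r|\nabla w(\cdot,t)|^2.
\]

\begin{lemma}\label{lem:evol}
There is $C>0$ such that for all $t>0$ and $p\ge2$, with $z:=\rho_rc$,
\begin{align}
r^2W_r'+\frac1CQ_r&\le C,\label{Wr}\\
\ddt\io z^p+\io|\nabla z^{p/2}|^2&\le\frac{Cp^2}{r^2}\io z^p,\label{zp}\\
r^2(\ln Z_r)'&\le C.\label{Zr}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{w}, Young's inequality and $\sigma_r\le1$,
\[
\ddt\io\sigma_rw=-Q_r-\io(\nabla\sigma_r+\sigma_ru)\cdot\nabla w+\io\sigma_rn
\le-\frac12Q_r+\frac{36}{r^2}\io\sigma_r+\io|u|^2+m_0.
\]
Thus \eqref{Wr} follows from \eqref{sigma} and Lemma~\ref{lem:u}.

Next let $\phi:=z^{p/2}$ and $a:=\nabla\ln\rho_r$, so that $|a|\le\frac1r$ and
$\nabla\phi=\frac p2\phi(a-\nabla w)$. We test the second equation with
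$p\rho_r^pc^{p-1}$, discard the consumption term and use
$p(p-1)\ge\frac{p^2}2$. This gives
\begin{align*}
\ddt\io\phi^2
&\le-p(p-1)\io\phi^2|\nabla w|^2+p^2\io\phi^2a\cdot\nabla w
 +p\io\phi^2u\cdot a\\
&\le-2\io|\nabla\phi|^2+\frac{p^2}{2r^2}\io\phi^2
 +\frac pr\|u\|_2\|\phi\|_4^2.
\end{align*}
Since $\|\phi\|_4^2\le C\|\nabla\phi\|_2\|\phi\|_2+C\|\phi\|_2^2$,
Lemma~\ref{lem:u} and Young's inequality lead to \eqref{zp}. The case $p=2$
contains \eqref{Zr}.
\end{proof}

The quantity in the next lemma is a smoothed form of the logarithm of the
$A_\infty$ characteristic of the weight $c^2$ (cf.\ \cite{Hru}).

\begin{lemma}\label{lem:Ainf}
There is $C>0$ such that $|W_r(t)+\ln Z_r(t)|\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By $\sigma_r\le1$, Jensen's inequality and \eqref{sigma},
\[
r^2Z_r^2\ge\io\sigma_re^{-2w-2|y-x|/r}\ge\frac{r^2}Ce^{-2W_r},
\]
which is the lower bound. For the upper bound fix $x\in\bom$ and $T>0$, and set
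\[
F:=\sup\big\{e^{W_r(t)}Z_r(t):\ r\in(0,1],\ t\in[0,T]\big\}.
\]
This number is finite, because $c$ is continuous and positive on
$\bom\times[0,T]$.

Given $r\in(0,1]$, let $t_*$ be a maximum point of $W_r+\ln Z_r$ on $[0,T]$. If
$t_*>0$, then $(W_r+\ln Z_r)'(t_*)\ge0$, so that $Q_r(t_*)\le C$ by \eqref{Wr}
and \eqref{Zr}. If $t_*=0$, then $Q_r(t_*)\le\io|\nabla\ln c_0|^2$. From now on
all functions are evaluated at $t_*$. In both cases,
\begin{equation}\label{dyad}
\int_{\Omega_{\lambda2^jr}}|\nabla w|^2\le(1+\lambda2^j)^6Q_r\le C2^{6j}
\qquad\text{for all integers }j\ge0.
\end{equation}
Let $a_j:=\fint_{\Omega_{2^jr}}w$. Lemma~\ref{lem:trud}, applied to
$2^{-3j}w$, gives $\fint_{\Omega_{2^jr}}|w-a_j|\le C2^{3j}$. By \eqref{vol}
this implies $|a_j-a_{j-1}|\le C2^{3j}$ for $j\ge1$, and hence
\[
|a_j-a_0|\le\fint_{\Omega_{2^jr}}|w-a_0|\le C2^{3j}.
\]
Splitting $\Omega$ into dyadic annuli, we find
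\[
\io\sigma_r|w-a_0|\le C\sum_{j\ge0}2^{-6j}(2^jr)^22^{3j}\le Cr^2.
\]
Since $\sigma_r\le\sigma_{2r}\le64\sigma_r$, there is $C_1>0$ such that
$|W_r-a_0|\le C_1$ and, if $r\le\frac12$, also $|W_r-W_{2r}|\le C_1$.

Now fix $j$, independently of $x$, $r$, $T$ and $\eps$, so large that
\[
2^{j-1}>\operatorname{diam}\Omega\qquad\text{and}\qquad
2e^{C_1-2^{j-1}}\le\tfrac12.
\]
For this $j$, Lemma~\ref{lem:trud} applied to $2w$ and \eqref{dyad} show that
\[
\frac1r\|c\|_{L^2(\Omega_{2^jr})}\le Ce^{-a_j}\le C_2e^{-W_r}.
\]
If $r>\frac12$, then $\Omega_{2^jr}=\Omega$, and thus $e^{W_r}Z_r\le C_2$. If
$r\le\frac12$, we use that $\rho_r=\rho_{2r}^2\le e^{-2^{j-1}}\rho_{2r}$
outside $B_{2^jr}(x)$ and obtain
\[
e^{W_r}Z_r\le C_2+2e^{-2^{j-1}}e^{W_r}Z_{2r}
\le C_2+\tfrac12e^{W_{2r}}Z_{2r}\le C_2+\tfrac12F.
\]
By the choice of $t_*$, taking the supremum over $r$ gives
$F\le C_2+\frac12F$. Hence $F\le2C_2$.
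\end{proof}

\begin{lemma}\label{lem:harnack}
There is $C>0$ such that for all $x,y\in\bom$, $r\in(0,1]$ and
$0\le t\le t'\le t+r^2$,
\[
\big(e^{r^2\Delta}w(\cdot,t)\big)(x)\le w(y,t')+\frac{|x-y|}r+C.
\]
\end{lemma}

\begin{proof}
Let $0\le s\le s'\le s+r^2$. Then $W_r(s')\le W_r(s)+C$ by \eqref{Wr}, and
$\ln Z_r(s')\le\ln Z_r(s)+C$ by \eqref{Zr}. In view of Lemma~\ref{lem:Ainf},
the latter means $W_r(s)\le W_r(s')+C$. Thus $|W_r(s)-W_r(s')|\le C$. We extend
$c$ by $c(\cdot,s):=c_0$ for $s<0$ and use Lemma~\ref{lem:Ainf} again to get
\begin{equation}\label{Zs}
Z_r(s)\le Ce^{-W_r(t)}\qquad\text{whenever }|s-t|\le r^2.
\end{equation}
After enlarging its constant, \eqref{zp} also holds for negative times, because
there $|\nabla\ln z|\le\frac1r+\|\nabla\ln c_0\|_\infty$. Denote this constant
by $C_1$.

We now perform a Moser iteration. For integers $k\ge1$ let
\[
p_k:=2^k,\qquad s_k:=t-2^{1-k}r^2,\qquad
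M_k:=\sup_{s\in[s_k,t+r^2]}\frac1{r^2}\io z^{p_k}(\cdot,s).
\]
The Nash inequality
$\|\phi\|_2^2\le C\|\nabla\phi\|_2\|\phi\|_1+C\|\phi\|_1^2$ implies that
\[
\Lambda\|\phi\|_2^2\le\|\nabla\phi\|_2^2+C\Lambda^2\|\phi\|_1^2
\qquad\text{for all }\Lambda\ge1.
\]
For $k\ge2$ and $s\in(s_{k-1},t+r^2]$ we apply this with $\phi=z^{p_{k-1}}$ and
$\Lambda=C_1p_k^2r^{-2}+2(s-s_{k-1})^{-1}$. Since
$\|\phi\|_1\le r^2M_{k-1}$ and $s-s_{k-1}\le2r^2$, inequality \eqref{zp} yields
\[
\frac{\mathrm d}{\mathrm ds}\Big((s-s_{k-1})^2\io z^{p_k}\Big)
\le Cp_k^4r^4M_{k-1}^2\qquad(s\ne0).
\]
We integrate from $s_{k-1}$ and use $s_k-s_{k-1}=2^{1-k}r^2$ to obtain
$M_k\le C2^{5k}M_{k-1}^2$. As $\prod_k(C2^{5k})^{2^{-k}}$ converges, it follows
that $M_k^{1/p_k}\le CM_1^{1/2}$ for all $k$. Letting $k\to\infty$ and using
\eqref{Zs}, we conclude that $\rho_r(y)c(y,t')\le Ce^{-W_r(t)}$, that is,
\begin{equation}\label{ptw}
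W_r(t)\le w(y,t')+\frac{|x-y|}r+C_2.
\end{equation}
In particular, $f:=w(\cdot,t)-W_r(t)+|\cdot-x|/r+C_2$ is nonnegative. By
\eqref{sigma} and the definition of $W_r$ we have $\io\sigma_rf\le Cr^2$. Since
$G(x,\cdot,r^2)\le Cr^{-2}\sigma_r$ by \eqref{G},
\[
\big(e^{r^2\Delta}w(\cdot,t)\big)(x)-W_r(t)\le(e^{r^2\Delta}f)(x)\le C.
\]
Together with \eqref{ptw} this proves the lemma.
\end{proof}

\section{Splitting the drift: Comparison with the heat flow}\label{sec4}
Lemma~\ref{lem:harnack} allows us to estimate the relative error made when $c$
is replaced by a solution of the heat equation. No lower bound for $c$ is
involved.

\begin{lemma}\label{lem:heat}
There is $C>0$ such that for every $t_0\ge0$ the function
$h(\cdot,t):=e^{(t-t_0)\Delta}c(\cdot,t_0)$ satisfies
\[
\|\nabla\ln h(\cdot,t)\|_\infty^2\le\frac C{t-t_0}\quad\text{and}\quad
\io\Big(1-\frac ch\Big)^2(\cdot,t)\le C(t-t_0)
\qquad\text{for all }t\in(t_0,t_0+1].
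\]
\end{lemma}

\begin{proof}
Fix $t_1=t_0+r^2$ with $r\in(0,1]$. By Jensen's inequality,
$h(\cdot,t_1)\ge\exp(-e^{r^2\Delta}w(\cdot,t_0))$. Hence
Lemma~\ref{lem:harnack} gives
\begin{equation}\label{ch}
c(y,t)\le Ce^{|x-y|/r}h(x,t_1)\qquad\text{for }x,y\in\bom,\ t\in[t_0,t_1].
\end{equation}
We use \eqref{ch} with $y=x$, and we also integrate its version for $t=t_0$
against $G(x,y,s)$, $s\le r^2$, and against $|\nabla_xG(x,y,r^2)|$. In view of
\eqref{G}, this shows that the time-independent weight
$\varphi:=1/h(\cdot,t_1)$ satisfies
\begin{equation}\label{phi}
\varphi c+\varphi h\le C\quad\text{in }\Omega\times[t_0,t_1],\qquad
|\nabla\varphi|\le\frac Cr\varphi\quad\text{in }\Omega.
\end{equation}
The last inequality is the first claim at time $t_1$.

The difference $g:=h-c$ vanishes at $t_0$ and solves
$g_t=\Delta g+\nabla\cdot(cu)+nc$ under Neumann conditions. Testing with
$\varphi^2g$ and using \eqref{phi} and Young's inequality, we get
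\begin{align*}
\frac12\ddt\io\varphi^2g^2+\io\varphi^2|\nabla g|^2
&=-2\io\varphi g\nabla\varphi\cdot\nabla g
 -\io\varphi c\,u\cdot(\varphi\nabla g+2g\nabla\varphi)
 +\io n(\varphi c)(\varphi g)\\
&\le\io\varphi^2|\nabla g|^2+\frac C{r^2}\io\varphi^2g^2+C\io|u|^2+Cm_0
\end{align*}
on $(t_0,t_1)$. Lemma~\ref{lem:u} and Gronwall's lemma give
$\io\varphi^2g^2(\cdot,t_1)\le Cr^2$, which is the second claim at time $t_1$.
\end{proof}

The powers of $t-t_0$ in these two estimates cancel in their product, and this
leads to the announced bound for the drift.

\begin{lemma}\label{lem:key}
There is $K>0$ such that \eqref{key} holds.
\end{lemma}

\begin{proof}
Given $t\ge0$ and $\tau\in(0,\frac12]$, let $h$ be as in Lemma~\ref{lem:heat}
with $t_0:=(t-\tau)_+$. Put $a:=\nabla\ln h$ and $v:=\ln\frac hc=w+\ln h$. Then
$v(\cdot,t_0)=0$ and $\partial_\nu v=0$, and \eqref{w} gives
\[
v_t+u\cdot\nabla v=\Delta v-|\nabla v|^2+n+a\cdot(2\nabla v+u).
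\]
The function $\Theta(s):=s-1+e^{-s}$ is nonnegative, with $\Theta(0)=0$,
$\Theta'+\Theta''=1$ and $\Theta'(v)=1-\frac ch\le1$. Therefore
\begin{align*}
\ddt\io\Theta(v)+\io|\nabla v|^2
&=\io\Big(1-\frac ch\Big)\big(n+a\cdot(2\nabla v+u)\big)\\
&\le\frac12\io|\nabla v|^2+m_0+\frac14\io|u|^2
 +3\|a\|_\infty^2\io\Big(1-\frac ch\Big)^2.
\end{align*}
By Lemmas~\ref{lem:u} and \ref{lem:heat}, the last three terms are bounded on
$(t_0,t+\tau)$. Consequently,
\[
\int_{t_0}^{t+\tau}\!\!\io|\nabla v|^2\le C\tau.
\]
Moreover, $|b|^2\le2\chi^2(|\nabla v|^2+|a|^2)$. If $t\ge\tau$, then
$|a|^2\le C/\tau$ in $\Omega\times(t,t+\tau)$ by Lemma~\ref{lem:heat}. If
$t<\tau$, then $t_0=0$, so that
$\io|a|^2\le(\min c_0)^{-2}\io|\nabla c_0|^2$ at all times. In both cases
\eqref{key} follows for large $K$.
\end{proof}

\section{Loss of mass between density levels}\label{sec5}
We begin with an elementary inequality of Trudinger type. What matters is that
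the level $\Gamma$ does not deteriorate when $\io f$ is small.

\begin{lemma}\label{lem:tail}
For each $\Lambda>0$ there is $\Gamma=\Gamma(\Lambda,\Omega)\ge1$ such that
every nonnegative $f\in W^{1,\infty}(\Omega)$ with $\io f\le1$ and
$\io|\nabla\ln(1+f)|^2\le\Lambda$ satisfies
\[
\io(f-\Gamma)_+\le\frac12\io f.
\]
\end{lemma}

\begin{proof}
For integers $j\ge0$ let
\[
a_j:=|\{f>2^j\}|,\qquad
e_j:=\int_{\{2^j<f<2^{j+1}\}}|\nabla\ln(1+f)|^2,\qquad
f_j:=\min\{(2^{-j}f-1)_+,1\}.
\]
Then $a_j\le2^{-j}\io f$, and thus $\sum_j(e_j+a_j)\le\Lambda+2$. We have
$|\nabla f_j|\le3|\nabla\ln(1+f)|$ on $\{2^j<f<2^{j+1}\}$, and $\nabla f_j=0$
a.e.\ elsewhere. The embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ and
the Cauchy--Schwarz inequality therefore give
\[
a_{j+1}\le\io f_j^2\le C\Big(\io|\nabla f_j|\Big)^2+C\Big(\io f_j\Big)^2
\le C_1a_j(e_j+a_j)
\]
with $C_1=C_1(\Omega)$. By the inequality of arithmetic and geometric means,
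$a_j\le a_0(C_1(\Lambda+2)/j)^j$ for $j\ge1$. Hence for $J\ge1$,
\[
\io(f-2^J)_+\le\sum_{j\ge J}2^ja_j
\le\Big(\io f\Big)\sum_{j\ge J}\Big(\frac{2C_1(\Lambda+2)}j\Big)^j.
\]
It remains to take $\Gamma=2^J$ with $J$ large.
\end{proof}

We measure concentration by the non-increasing function
\[
\omega(k):=\sup_{t\ge0}\io\big(n(\cdot,t)-k\big)_+\le m_0,\qquad k\ge0.
\]
The next proof uses one differential inequality twice. The first application
shows that shortly before any given time there is an instant at which little
mass lies at very high levels. The second shows that the drift cannot make up
this deficit in the remaining time.

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,\frac12)$ and $H>1$ such that
\[
\omega\big((1+H)k\big)\le(1-\theta)\,\omega\Big(\frac k2\Big)
\qquad\text{for all }k\ge\max\{s_0,m_0\}.
\]
\end{lemma}

\begin{proof}
With $K$ from Lemma~\ref{lem:key}, let $K_1:=K/d$ and
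$\Lambda:=\frac2de^{K_1}(1+K_1)$, and take $\Gamma$ from Lemma~\ref{lem:tail}.
Choose first $\theta\in(0,\frac12)$ and then $H>1$ such that
\begin{equation}\label{choice}
\frac1{2\Gamma}\ln\Big(1+\frac\Gamma\theta\Big)\ge e^{K_1}(2+K_1)
\qquad\text{and}\qquad\ln(1+H)\le\theta H.
\end{equation}
Fix $k\ge\max\{s_0,m_0\}$. We may assume that $\omega_0:=\omega(\frac k2)$ is
positive, and we set
\[
N:=(n-k)_+,\qquad\kappa:=\frac k\theta,\qquad
\tau:=\frac{\omega_0}\kappa=\frac{\theta\omega_0}k\in\Big(0,\frac12\Big].
\]

\emph{Step 1: A differential inequality.} For $\ell\ge k$ define
\[
y_\ell(t):=\frac1\ell\Big(\omega_0-\io N\Big)+\io\ln\Big(1+\frac N\ell\Big).
\]
By the definition of $\omega_0$ we have $\omega_0-\io N\ge\frac k2|\{n>k\}|$ at
all times. In particular, $0\le y_\ell\le\omega_0/\ell$. On $\{n>k\}$ the
quotient $\frac n{N+\ell}=\frac{N+k}{N+\ell}$ is at most $1$, and it is also at
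most $\ln(1+\frac N\ell)+\frac k\ell$. Hence
$\int_{\{n>k\}}\frac{n^2}{(N+\ell)^2}\le2y_\ell$, and so
\[
\int_{\{n>k\}}\frac{n^2|b|^2}{(N+\ell)^2}
\le\io\Big(|b|^2-\frac K\tau\Big)_++\frac{2K}\tau y_\ell.
\]
With $\Psi(s):=\frac s\ell-\ln(1+\frac s\ell)$ we have
$y_\ell=\frac{\omega_0}\ell-\io\Psi(N)$ and $\Psi''(s)=(s+\ell)^{-2}$. Thus
Lemma~\ref{lem:test} shows that
\[
y_\ell'+\frac{K_1}\tau y_\ell
\ge\frac d2\io\Big|\nabla\ln\Big(1+\frac N\ell\Big)\Big|^2
-\frac1{2d}\io\Big(|b|^2-\frac K\tau\Big)_+.
\]
Let $0\le t_0\le t_1\le t_0+\tau$. We multiply by
$e^{K_1(t-t_0)/\tau}\in[1,e^{K_1}]$, integrate over $(t_0,t_1)$ and use
\eqref{key} to obtain
\begin{equation}\label{back}
y_\ell(t_0)+\frac d2\int_{t_0}^{t_1}\!\!\io
\Big|\nabla\ln\Big(1+\frac N\ell\Big)\Big|^2
\le e^{K_1}\big(y_\ell(t_1)+K_1\tau\big).
\end{equation}

\emph{Step 2: The choice $\ell=\kappa$.} Let $t_1\ge0$ be arbitrary. We claim
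that there is $t_0\in[(t_1-\tau)_+,t_1]$ with
\begin{equation}\label{good}
\io\big(N(\cdot,t_0)-\Gamma\kappa\big)_+\le\frac{\omega_0}2.
\end{equation}
If $t_1\le\tau$, we take $t_0=0$, where $N$ vanishes because $k\ge s_0$.
Otherwise, \eqref{back} and $y_\kappa\le\omega_0/\kappa=\tau$ give
\[
\int_{t_1-\tau}^{t_1}\io\Big|\nabla\ln\Big(1+\frac N\kappa\Big)\Big|^2
\le\Lambda\tau.
\]
So the inner integral is at most $\Lambda$ at some $t_0\in[t_1-\tau,t_1]$.
Since $\io N/\kappa\le\tau\le1$, Lemma~\ref{lem:tail} applies to
$f=N(\cdot,t_0)/\kappa$ and yields \eqref{good}.

\emph{Step 3: The choice $\ell=k$.} Let
$\mu:=\frac1{\Gamma\kappa}\ln(1+\frac{\Gamma\kappa}k)$. Then $\mu\le\frac1k$,
and concavity gives $\ln(1+\frac Nk)\ge\mu\min\{N,\Gamma\kappa\}$. At the time
$t_0$ from Step~2, \eqref{good} and \eqref{choice} therefore imply
\[
y_k(t_0)\ge\mu\Big(\omega_0-\io N+\io\min\{N,\Gamma\kappa\}\Big)
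\ge\frac{\mu\omega_0}2
=\frac\tau{2\Gamma}\ln\Big(1+\frac\Gamma\theta\Big)
\ge e^{K_1}(2+K_1)\tau.
\]
Now \eqref{back} shows that $y_k(t_1)\ge2\tau=2\theta\omega_0/k$. Equivalently,
\[
\io\Big(N-k\ln\Big(1+\frac Nk\Big)\Big)(\cdot,t_1)\le(1-2\theta)\omega_0.
\]
The integrand is nonnegative. By \eqref{choice} and concavity, it is at least
$(1-\theta)N$ wherever $N\ge Hk$. Hence
\[
\io\big(n(\cdot,t_1)-(1+H)k\big)_+\le\frac{1-2\theta}{1-\theta}\,\omega_0
\le(1-\theta)\omega_0.
\]
As $t_1$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:Lp}
There are $p\in(1,2)$ and $C>0$ such that $\|n(\cdot,t)\|_p\le C$ for all
$t\ge0$.
\end{corollary}

\begin{proof}
Define $\eta>0$ by $(2+2H)^{-\eta}=1-\theta$. Iterating Lemma~\ref{lem:decay}
gives $\omega(k)\le C(1+k)^{-\eta}$ for all $k\ge0$. For
$1<p<\min\{2,1+\eta\}$ we conclude that
\[
\io n^p=p(p-1)\int_0^\infty k^{p-2}\io(n-k)_+\,dk
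\le C\int_0^\infty k^{p-2}(1+k)^{-\eta}\,dk<\infty.\qedhere
\]
\end{proof}

\section{Pointwise bounds}\label{sec6}
We fix $p$ as in Corollary~\ref{cor:Lp}, put $p^*:=\frac{2p}{2-p}>2p$, and fix
$q\in(2,p^*)$. We shall use the uniform Gronwall lemma: if $Y,g\ge0$ satisfy
$Y'\le g(1+Y)$ on $(0,\infty)$, then $Y$ is bounded in terms of $Y(0)$ and
$\sup_{t\ge0}\int_t^{t+1}(Y+g)$. For estimates related to the following one,
see \cite{FW}.

\begin{lemma}\label{lem:up}
There is $C>0$ such that $\|u(\cdot,t)\|_{p^*}\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $A:=A_2$ and $\beta:=1-\frac1p\in(0,\frac12)$. By \cite{Giga85} and
Sobolev's embedding, $D(A^\beta)\hookrightarrow L^{p^*}$ and
$D(A^{\frac12-\beta})\hookrightarrow L^{\frac p{p-1}}$. Testing the third
equation with $A^{2\beta}u$ thus gives
\begin{align*}
\frac12\ddt\|A^\beta u\|_2^2+\|A^{\beta+\frac12}u\|_2^2
&\le\big(C\|n\|_p+\|u\|_{p^*}\|\nabla u\|_2\big)
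 \|A^{2\beta}u\|_{\frac p{p-1}}\\
&\le C\big(1+\|A^\beta u\|_2\|\nabla u\|_2\big)\|A^{\beta+\frac12}u\|_2.
\end{align*}
So $Y:=\|A^\beta u\|_2^2$ satisfies $Y'\le C+C\|\nabla u\|_2^2\,Y$. Since also
$Y\le C\|\nabla u\|_2^2$, Lemma~\ref{lem:u} and the uniform Gronwall lemma show
that $Y$ is bounded.
\end{proof}

\begin{lemma}\label{lem:gradw}
There is $C>0$ such that $\|\nabla w(\cdot,t)\|_q\le C$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $t>0$ and $t_0:=(t-1)_+$. By \eqref{w} we have
$w_t-\Delta w\le n+\frac14|u|^2$, and the right-hand side is bounded in
$L^p(\Omega)$ by Corollary~\ref{cor:Lp} and Lemma~\ref{lem:up}. Comparison and
\eqref{sg} give
\[
w(\cdot,t)\le e^{(t-t_0)\Delta}w(\cdot,t_0)+C\le\min_{\bom}w(\cdot,t_0)+C.
\]
Here the second step follows from Lemma~\ref{lem:harnack} with $r=1$ if
$t\ge1$, and from the boundedness of $\ln c_0$ if $t<1$. Consequently,
$z:=c/\|c(\cdot,t_0)\|_\infty$ satisfies
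\[
z\le1\ \text{ and }\ |\nabla z|\le|\nabla w|
\ \text{ in }\Omega\times[t_0,t],\qquad
|\nabla w(\cdot,t)|\le C|\nabla z(\cdot,t)|\ \text{ in }\Omega.
\]
For $T>0$ let $X:=\sup_{s\in(0,T)}\|\nabla w(\cdot,s)\|_q$, which is finite by
Lemma~\ref{lem:ex}. Given $t<T$ and $\delta\in(0,1)$, we apply the
variation-of-constants formula to $z_t=\Delta z-nz-u\cdot\nabla z$ on
$((t-\delta)_+,t)$. We estimate by \eqref{sg}, using its second part for the
initial term if $t<\delta$. This yields
\begin{equation}\label{duh}
\|\nabla w(\cdot,t)\|_q\le C\delta^{-\frac12}
+C\sup_{s>0}\|n(\cdot,s)\|_p\int_0^\delta s^{-\frac12-\frac1p+\frac1q}\,ds
+CX\sup_{s>0}\|u(\cdot,s)\|_{p^*}\int_0^\delta s^{-\frac12-\frac1{p^*}}\,ds.
\end{equation}
Both integrals converge, since $2<q<p^*$. For small $\delta$, independent of
$T$ and $\eps$, we obtain $X\le C+\frac12X$.
\end{proof}

\begin{lemma}\label{lem:ninf}
There is $C>0$ such that $\|n(\cdot,t)\|_\infty\le C$ for all $t\ge0$.
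\end{lemma}

\begin{proof}
We use a De Giorgi iteration. Define $j\in(2,\infty)$ by
$\frac1j=\frac12-\frac1q$, and let
\[
a(k):=\sup_{t\ge0}|\{n(\cdot,t)>k\}|\le\frac{m_0}k.
\]
If $k\ge\max\{s_0,2m_0/|\Omega|\}$, then $N:=(n-k)_+$ vanishes on at least half
of $\Omega$. The Sobolev--Poincar\'e and H\"older inequalities then give
\[
\|N\|_i\le C\|\nabla N\|_{\frac{2i}{i+2}}\le Ca(k)^{\frac1i}\|\nabla N\|_2
\qquad\text{for }i\in\{2,j\}.
\]
By Lemma~\ref{lem:test} with $\Psi(s)=s^2$, \eqref{w} and
Lemma~\ref{lem:gradw},
\[
\ddt\io N^2+d\io|\nabla N|^2
\le\frac1d\|b\|_q^2\big(\|N\|_j+ka(k)^{\frac1j}\big)^2
\le Ca(k)^{\frac2j}\Big(\io|\nabla N|^2+k^2\Big).
\]
For $k\ge\hat k$, with $\hat k$ independent of $\eps$, the gradient term on the
right can be absorbed. Unless $a(k)=0$, we arrive at
\[
\ddt\io N^2+\frac1{Ca(k)}\io N^2\le Ck^2a(k)^{\frac2j}.
\]
As $N(\cdot,0)=0$, in either case $\io N^2\le Ck^2a(k)^{1+\frac2j}$ for all
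$t$. For $k\ge\hat k$ and $k_i:=(2-2^{-i})k$, Chebyshev's inequality now gives
\[
a(k_{i+1})\le C4^ia(k_i)^{1+\frac2j}\qquad\text{for all }i\ge0,
\]
with $C$ independent of $k$. This recursion forces $a(k_i)\to0$ once $a(k_0)$
lies below a threshold depending only on $C$ and $j$ \cite[Lemma~II.5.6]{LSU}.
Since $a(k_0)\le m_0/k$, we get $n\le2k$ for some $k$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{lem:final}
There is $C>0$ such that for all $t>0$,
\[
\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|\nabla w(\cdot,t)\|_\infty
+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le C
\qquad\text{and}\qquad c(\cdot,t)\ge e^{-Ct}\min_{\bom}c_0.
\]
\end{lemma}

\begin{proof}
Testing the third equation with $A_2u$ and using Lemma~\ref{lem:ninf} gives the
usual planar estimate
$\ddt\|\nabla u\|_2^2\le C+C\|u\|_2^2\|\nabla u\|_2^4$. By Lemma~\ref{lem:u}
and the uniform Gronwall lemma, $\|\nabla u\|_2$ is bounded.

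Fix $l>2$ with $2\alpha-\frac2l>1$, so that
$D(A_l^\alpha)\hookrightarrow C^1(\bom;\R^2)$ \cite{Giga85}. For $T>0$ let
$X:=\sup_{t<T}\|A_l^\alpha u(\cdot,t)\|_l$, which is finite by
Lemma~\ref{lem:ex}. On $(0,T)$ we have
\[
\|(u\cdot\nabla)u\|_l
\le\|u\|_{2l}\|\nabla u\|_2^{\frac1l}\|\nabla u\|_\infty^{1-\frac1l}
\le CX^{1-\frac1l}.
\]
Since $\|A_l^\alpha e^{-tA_l}\|\le Ct^{-\alpha}e^{-t/C}$ \cite{Giga86}, the
variation-of-constants formula yields $X\le C+CX^{1-\frac1l}$. This bounds $u$
in $W^{1,\infty}(\Omega)$.

Now that $n$ and $u$ are bounded, \eqref{duh} holds with $p$, $p^*$ and $q$ all
replaced by $\infty$. As before, this bounds $\|\nabla w\|_\infty$, and hence
also $|\nabla c|\le M|\nabla w|$. The lower bound for $c$ follows from
Lemma~\ref{lem:ninf} by comparison.
\end{proof}

\section{Passing to the limit. Proof of Theorem~\ref{theo}}\label{sec7}
We restore the index $\eps$ and write $D_1(s):=\int_0^sD$ and
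$D_{1,\eps}(s):=\int_0^sD_\eps$. Because $D$ may vanish at zero to any order,
we obtain pointwise convergence of $n_\eps$ from a monotonicity argument in the
spirit of \cite{AL}.

\begin{lemma}\label{lem:lim}
There are a sequence $\eps=\eps_j\searrow0$ and functions $n\ge0$, $c>0$ and
$u$ satisfying \eqref{bounded} such that
\begin{itemize}
\item $n_\eps\to n$ a.e.\ in $\Omega\times(0,\infty)$,
\item $c_\eps\to c$ and $u_\eps\to u$ locally uniformly in
$\bom\times[0,\infty)$,
\item $\nabla c_\eps\to\nabla c$ and $\nabla u_\eps\to\nabla u$ weakly-$\star$
in $L^\infty(\Omega\times(0,\infty))$.
\end{itemize}
Moreover, $D_1(n)\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$.
\end{lemma}

\begin{proof}
Let $T>0$. By Lemmas~\ref{lem:ninf} and \ref{lem:final}, the functions
$n_\eps$, $b_\eps$ and $u_\eps$ are uniformly bounded. Testing the first
equation with $D_{1,\eps}(n_\eps)$ gives
\[
\ddt\io\int_0^{n_\eps}D_{1,\eps}(s)\,ds
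+\frac12\io|\nabla D_{1,\eps}(n_\eps)|^2\le\frac12\io n_\eps^2|b_\eps|^2.
\]
Thus $(D_{1,\eps}(n_\eps))$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$. The
equations then show that $(n_{\eps t})$ and $(c_{\eps t})$ are bounded in
$L^2((0,T);(W^{1,2}(\Omega))^*)$, and that $(u_{\eps t})$ is bounded in
$L^2((0,T);(W^{1,2}_{0,\sigma}(\Omega))^*)$.

The Aubin--Lions lemma \cite[Corollary~4]{Simon} and a diagonal argument give a
sequence along which $c_\eps$ and $u_\eps$ converge as claimed, and along which
$n_\eps\to n$ weakly-$\star$ in $L^\infty(\Omega\times(0,\infty))$ and strongly
in $C^0([0,T];(W^{1,2}(\Omega))^*)$ for every $T$. The estimates of
Lemmas~\ref{lem:ninf} and \ref{lem:final} carry over to the limits.

The two types of convergence of $n_\eps$ imply that
\[
\int_0^T\!\!\io(n_\eps-n)D_1(n)\to0\qquad\text{and}\qquad
\int_0^T\!\!\io(n_\eps-n)D_{1,\eps}(n_\eps)\to0.
\]
As $|D_{1,\eps}(s)-D_1(s)|\le2\eps s$, the nonnegative functions
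$(n_\eps-n)(D_1(n_\eps)-D_1(n))$ tend to zero in $L^1(\Omega\times(0,T))$.
Since $D_1$ is strictly increasing, $n_\eps\to n$ a.e.\ along a further
subsequence. This also identifies $D_1(n)$ as the weak limit of
$D_{1,\eps}(n_\eps)$ in $L^2((0,T);W^{1,2}(\Omega))$.
\end{proof}

Our solution concept is that of \cite[Definition~7.2]{Black}.

\begin{definition}\label{def}
A global weak solution of \eqref{problem} is a triple
\begin{gather*}
n\in L^1_{loc}(\bom\times[0,\infty)),\qquad
c\in L^\infty_{loc}(\bom\times[0,\infty))
 \cap L^1_{loc}([0,\infty);W^{1,1}(\Omega)),\\
u\in L^1_{loc}([0,\infty);W_0^{1,1}(\Omega;\R^2))
\end{gather*}
with the following properties. We have $n\ge0$, $c>0$ and $\nabla\cdot u=0$
a.e. The functions $D_1(n)$, $n|S(x,n,c)||\nabla c|$, $n|u|$ and $|u|^2$ lie in
$L^1_{loc}(\bom\times[0,\infty))$. Finally,
\begin{align*}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)
&=\iio\Big(D_1(n)\Delta\varphi
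 +n\big(S(x,n,c)\nabla c+u\big)\cdot\nabla\varphi\Big),\\
-\iio c\phi_t-\io c_0\phi(\cdot,0)
&=\iio\big((cu-\nabla c)\cdot\nabla\phi-nc\phi\big),\\
-\iio u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)
&=\iio\big((u\otimes u-\nabla u):\nabla\psi+n\nabla\Phi\cdot\psi\big)
\end{align*}
for all $\varphi,\phi\in C_0^\infty(\bom\times[0,\infty))$ with
$\partial_\nu\varphi=0$ on $\partial\Omega$, and all solenoidal
$\psi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$.
\end{definition}

\begin{lemma}\label{lem:weak}
The triple $(n,c,u)$ from Lemma~\ref{lem:lim} is a global weak solution of
\eqref{problem}.
\end{lemma}

\begin{proof}
On $\Omega\times(0,T)$ the functions $c_\eps$ are bounded away from zero,
uniformly in $\eps$. Hence $n_\eps S_\eps(x,n_\eps,c_\eps)\to nS(x,n,c)$ and
$D_{1,\eps}(n_\eps)\to D_1(n)$ boundedly and a.e., and therefore in
$L^1(\Omega\times(0,T))$. Together with Lemma~\ref{lem:lim}, this permits
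passing to the limit in every term of the corresponding identities for
\eqref{approx}. The integrability requirements follow from \eqref{bounded} and
\eqref{S}.
\end{proof}

What remains is a standard bootstrap; compare \cite[Lemma~7.4]{Black}.

\begin{lemma}\label{lem:class}
If $D(0)>0$, then $(n,c,u)$ has the additional regularity stated in
Theorem~\ref{theo} and, with a suitable $P$, solves \eqref{problem}
classically.
\end{lemma}

\begin{proof}
Now $D(n)$ lies between two positive constants. Thus
$n\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ is a bounded weak solution of a
linear, uniformly parabolic no-flux problem with the bounded drift
$S\nabla c+u$ and Lipschitz initial data. It is therefore H\"older continuous
on $\bom\times[0,T]$ for all $T>0$ \cite{PV}. Since $\io n=m_0>0$, the Harnack
inequality \cite{AS} shows that $n>0$ in $\bom\times(0,\infty)$; near
$\partial\Omega$ it is applied after flattening and even reflection.

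Below, $\vartheta\in(0,1)$ may decrease from step to step, and all spaces refer
to $\bom\times[T^{-1},T]$ with arbitrary $T>1$. The force
$n\nabla\Phi-(u\cdot\nabla)u$ is bounded, so maximal regularity for the Stokes
system \cite{GS} makes $u$ and $\nabla u$ H\"older continuous. The force is
then H\"older continuous, and Schauder theory \cite{Sol} gives
$u\in C^{2+\vartheta,1+\vartheta/2}$ together with a pressure
$P\in C^{1,0}$. The second equation has H\"older continuous coefficients,
whence $c\in C^{2+\vartheta,1+\vartheta/2}$ \cite[Theorem~IV.5.3]{LSU}.

The gradient estimate for conormal problems \cite[Theorem~1.1]{Lie} next yields
$n\in C^{1+\vartheta,(1+\vartheta)/2}$. As $n$ is positive and
$D\in C^2((0,\infty))$, the first equation takes the form
$n_t=D(n)\Delta n+f$ with $\partial_\nu n=g$, where
$f\in C^{\vartheta,\vartheta/2}$ and $g\in C^{1+\vartheta,(1+\vartheta)/2}$.
After a cut-off in time, \cite[Theorem~IV.5.3]{LSU} and the uniqueness of weak
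solutions to linear problems give $n\in C^{2+\vartheta,1+\vartheta/2}$.
Continuity of $c$ and $u$ up to $t=0$ is contained in Lemma~\ref{lem:lim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo}]
Combine Lemmas~\ref{lem:lim}, \ref{lem:weak} and \ref{lem:class}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement is Theorem~\ref{theo} with $D\equiv1$. For the second, take
$S=\frac{\chi_0}cI$, $\Phi\equiv0$ and $u_0\equiv0$. The fluid energy identity
then gives $u\equiv0$.
\end{proof}

\end{document}
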